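\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\TV}[1]{\left\|#1\right\|_{\mathrm{TV}}}

\title{Cutoff for mixtures of reversible permuted Markov chains:\\ a short proof}
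\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Superpose two electrical networks of bounded degree on $n$ vertices, after relabelling one of them uniformly at random. Dubail proved that the resulting random walk has cutoff at an entropic time $\log n/h$, with window $O(\sqrt{\log n})$, simultaneously from all starting states. We give a short, self-contained proof of this theorem under the same assumptions. For a fixed permutation and a stationary start, concentration of the entropy follows from a martingale estimate for the Green distance on a tree-like cover. A switching argument then reaches every starting state. The proof needs no regeneration structure, no truncation of trajectories and no concentration inequality for polynomials.
\end{abstract}

\section{Model and main result}

\subsection{Cutoff for the superposition of two networks}

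The subject of this paper is the random walk on the union of two weighted graphs that are placed in random position with respect to each other. Each graph may mix very slowly, or be disconnected. Their union nevertheless mixes in logarithmic time, and does so abruptly.

An \emph{electrical network} $(G,c)$ is an undirected graph, possibly with loops, whose edges carry positive conductances. We set $c(x,y)=0$ on non-edges and $c(x)=\sum_y c(x,y)$. The associated walk has kernel $P(x,y)=c(x,y)/c(x)$ and is reversible for the probability measure $\pi$ proportional to $c(\cdot)$. Its mixing time from $x$ is
\[
\tmix(x,\e):=\inf\{t\ge 0:\ \TV{P^t(x,\cdot)-\pi}<\e\}.
\]
We write $[n]=\{1,\dots,n\}$, and \emph{with high probability} (w.h.p.) means with probability tending to $1$ as $n\to\infty$.

\begin{theorem}[Dubail \cite{D1}]\label{thm:main}
Let $(G_1,c_1)$ and $(G_2,c_2)$ be electrical networks on $[n]$, let $\alpha,\beta>0$, and let $\sigma$ be a uniform permutation of $[n]$. Consider the walk with conductances
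\[
c^*(x,y):=\alpha\,c_1(x,y)+\beta\,c_2(\sigma(x),\sigma(y)).
\]
Assume that
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} in both networks, the degrees and the edge conductances lie between two positive constants independent of $n$;
\item\label{H2} $\alpha$ and $\beta$ do not depend on $n$;
\item\label{H3} every component of $G_1$ has at least $3$ vertices, and every component of $G_2$ at least $2$.
\end{enumerate}
Then there is a deterministic $h=h(n)$, bounded away from $0$ and $\infty$, such that for each $\e\in(0,1)$ and some constant $C(\e)$, with high probability,
\begin{align*}
\min_{x\in[n]}\tmix(x,1-\e)&\ge\frac{\log n}{h}-C(\e)\sqrt{\log n},\\
\max_{x\in[n]}\tmix(x,\e)&\le\frac{\log n}{h}+C(\e)\sqrt{\log n}.
\end{align*}
The chain is w.h.p.\ irreducible and aperiodic, and $\max_x\tmix(x,\e)/\min_x\tmix(x,1-\e)\to1$ in probability.
\end{theorem}

\begin{remark}
The proof identifies $h$ as an entropy rate. The walk on the cover defined in Section~\ref{sec:cover} has w.h.p.\ an asymptotic entropy $h_\sigma$ (Remark~\ref{rk:entropy}), and $h_\sigma=h+O(1/\sqrt{\log n})$ by \eqref{eq:hclose}.
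\end{remark}

\paragraph*{What is quoted}
We use no lemma from \cite{D1} or from any other paper on cutoff. Besides elementary facts, the proof relies on three textbook results, each stated where it is needed: Thomson's principle, Cheeger's inequality, and the bounded differences inequality for permutations. Reversibility is used throughout, so we say nothing about the non-reversible model of \cite{D2}. The concentration inequality for polynomials on the symmetric group, which is the second result of \cite{D1}, is neither used nor reproved.

\subsection{Related works}

Cutoff on sparse random graphs goes back to Lubetzky and Sly \cite{LS}. Berestycki, Lubetzky, Peres and Sly \cite{BLPS} introduced the scheme that we follow at the top level: show that the law of the walk is nearly flat at the entropic time, then finish with a spectral gap. Ben-Hamou, Lubetzky and Peres \cite{BLP} reached the worst starting vertex by means of a short burn-in period. Hermon, Sly and Sousi \cite{HSS} carried out this programme for a deterministic graph with an added random matching, which is the special case of Theorem~\ref{thm:main} closest to the general one. They introduced quasi-trees and proved a spectral gap for their model. Sly and Yang \cite{SY} recently treated preferential attachment graphs. In \cite{BLPS,HSS,SY} the entropy is controlled through regeneration times on a random infinite graph, a truncated part of which is then coupled with the finite graph. Salez \cite{Salez} showed that, on expanders, concentration of the entropy is equivalent to cutoff.

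To our knowledge, the only earlier proof of Theorem~\ref{thm:main} in full generality is that of \cite{D1}. It avoids spectral estimates and extends the path-counting method of \cite{BS,BCS}. For this it develops a Markov renewal theory for the regeneration times, a class of nice trajectories, and a new concentration inequality. We borrow two ideas from it: the covering quasi-tree, and the use of electrical networks to bound escape probabilities (Lemma~\ref{lem:escape}). Comparison with a cover is also central to the work of Bordenave and Lacoin \cite{BL}.

Our treatment of the entropy is inspired by random walks on groups. The Green distance was introduced in \cite{BB}, and Blach\`ere, Ha\"issinsky and Mathieu \cite{BHM} proved that its speed is the asymptotic entropy. Mathieu and Sisto \cite{MS} showed that a distance which is additive along the walk, up to a well-controlled defect, has linear variance. Gilch \cite{Gilch} uses the factorisation of Green-type functions at cut vertices to prove a central limit theorem for the entropy on free products. Section~\ref{sec:tree} adapts these ideas to a setting without a group, where a spectral gap replaces the independence of increments. Finally, switchings and first-moment proofs of expansion are classical for random regular graphs; see \cite{Wormald}.

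\subsection{Proof outline}

\paragraph*{Spectral gap}
A set with small boundary would have to be nearly compatible with both graphs. The first graph leaves it at most a third of its entropy and the second at most a half. Since $1/3+1/2<1$, a union bound rules out such sets.

\paragraph*{Entropy on the cover}
We fix $\sigma$ and lift the walk to a tree of copies of the components of $G_1$ and $G_2$. The Green distance there is additive at cut vertices. Together with the spectral gap of the finite chain, this shows that the Doob martingale of the distance travelled has increments bounded in $L^2$. So the information content of the lifted walk is $h_\sigma t+O(\sqrt t)$ from a stationary start.

\paragraph*{Return to the finite graph}
Two walks end at the same vertex while their lifts do not with probability at most $(\log n)^{O(1)}/n$. The window allows a loss of $e^{O(\sqrt{\log n})}$, so Markov's inequality is enough to transfer the estimate to the finite graph.

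\paragraph*{Arbitrary starting states}
After $\sqrt{\log n}$ steps of smoothing, the proportion of bad starting states is $e^{-\Omega(\sqrt{\log n})}$. A switching argument shows that no small ball can lead into many bad regions at once. Hence the walk from any state meets a good state within $\sqrt{\log n}$ steps.

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} sets up notation and the cover. Section~\ref{sec:main} states four estimates and derives Theorem~\ref{thm:main} from them. The walk on the cover is studied in Section~\ref{sec:tree}, and the results are brought back to the finite graph in Section~\ref{sec:finite}. Section~\ref{sec:switch} contains the switching argument. Section~\ref{sec:gap} proves the spectral gap and can be read on its own.

\section{Stable functions, quasi-trees}\label{sec:prelim}

\paragraph*{Basic notations}
We absorb $\alpha,\beta$ into $c_1,c_2$ and write $V=[n]$. Let $G^*_\sigma$ be the graph on $V$ with an edge $xy$ of \emph{colour} $1$ when $xy$ is an edge of $G_1$, and of colour $2$ when $\sigma(x)\sigma(y)$ is an edge of $G_2$. At each step the walk $(X_t)$ picks a coloured edge with probability proportional to its conductance. Paths always record the colours of their edges. We write $\bP$ for the law of $\sigma$, and $\bfP_x,\bfP_\pi$ for the law of the walk when $\sigma$ is fixed. The dependence on $\sigma$ is shown only when needed. The hitting time of a set $D$ is $\tau_D\ge0$, and $\|\cdot\|_\pi$ is the norm of $L^2(\pi)$.

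The letter $C$ denotes constants that depend only on the bounds in \ref{H1} and \ref{H2}, and $C_\e$ may also depend on $\e$. We always take $n$ large. Fix constants $\Delta\ge2$ and $\delta>0$ such that, for every $\sigma$, each ball $B(x,t)$ of $G^*_\sigma$ has at most $\Delta^t$ vertices and each edge at the current vertex is picked with probability at least $\delta$. The measure $\pi(x)\propto c_1(x)+c_2(\sigma(x))$ is stationary, so
\begin{equation}\label{eq:flat}
\frac1{Cn}\le\pi(x)\le\frac Cn,\qquad \sum_y P^t(y,x)\le C\qquad(x\in V,\ t\ge0).
\end{equation}
The same bounds hold for the walks on $(G_1,c_1)$ and $(G_2,c_2)$. We use the scales
\[
L:=\log n,\qquad r:=\lceil L^{1/8}\rceil,\qquad R:=\lceil L^{1/4}\rceil,\qquad s:=\lceil L^{1/2}\rceil,\qquad T:=\lceil L^2\rceil .
\]
For fixed $\lambda\in(0,1)$, the quantities $\lambda^r$, $\Delta^r\lambda^R$ and $\Delta^R\lambda^s$ decay faster than any power of $L$, while $\lambda^{-s}$ and $\Delta^s$ are $n^{o(1)}$.

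\subsection{Changing the permutation}

Given permutations $\sigma,\sigma'$, let $D=\{x:\sigma(x)\ne\sigma'(x)\}$. The two chains have the same transition probabilities between vertices outside $D$. They can therefore be coupled so that they hit $D$ at the same time and agree before it. In particular
\begin{equation}\label{eq:coupling}
\TV{P^t_\sigma(y,\cdot)-P^t_{\sigma'}(y,\cdot)}\le\bfP_y[\tau_D\le t].
\end{equation}

\begin{definition}
A family of functions $f_\sigma:V\to[0,1]$, indexed by the permutations, is \emph{$t$-stable} if $|f_\sigma(y)-f_{\sigma'}(y)|\le\bfP_y[\tau_D\le t]$ for all $\sigma,\sigma',y$.
\end{definition}

If $f$ is $t$-stable, then $P^uf$ is $(t+u)$-stable. Indeed, on $\{\tau_D>u\}$ the coupled walks agree at time $u$ and we apply stability there, while on $\{\tau_D\le u\}$ we bound the difference by $1$. Also, by \eqref{eq:flat}, a $2T$-stable family satisfies
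\begin{equation}\label{eq:l1}
\sum_y|f_\sigma(y)-f_{\sigma'}(y)|\le\sum_{u\le 2T}\sum_yP^u(y,D)\le CT|D|.
\end{equation}

\subsection{The covering quasi-tree}\label{sec:cover}

Fix $\sigma$ and $x\in V$. Start from a root $O$ labelled $x$, and glue to it a copy of each of the two monochromatic components of $G^*_\sigma$ that contain $x$. Then repeat the following forever: to each new vertex, labelled $y$ and created in a copy of one colour, glue a new copy of the component of $y$ in the other colour. The resulting network $\cG$ is the covering quasi-tree of \cite{D1} with its long-range edges contracted. We call the copies \emph{blocks}. Three properties are immediate.
\begin{enumerate}[label=(\roman*)]
\item Each vertex lies in exactly two blocks, one of each colour, and the incidence graph between vertices and blocks is a tree. A vertex $v$ thus splits $\cG$ into two \emph{branches}, which meet only at $v$. The $i$-branch is the one that contains the block of colour $i$ at $v$.
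\item The edges at a vertex labelled $y$ correspond bijectively to the edges at $y$ in $G^*_\sigma$, with the same colours and conductances. So $(X_t)$ lifts uniquely to the network walk $(\cX_t)$ on $\cG$ started at $O$. We denote its kernel by $\cP$.
\item Seen from any vertex labelled $y$, the network $\cG$ is the quasi-tree built from $y$.
\end{enumerate}

\section{The entropic method: main arguments}\label{sec:main}

\subsection{Regular permutations}

We need two properties of the environment. The first is an absolute spectral gap.

\begin{proposition}\label{prop:gap}
There is a constant $\lambda\in(0,1)$ such that, with high probability,
\begin{equation}\label{eq:gap}
\|Pf\|_\pi\le\lambda\|f\|_\pi\qquad\text{whenever }\pi(f)=0.
\end{equation}
\end{proposition}

By \eqref{eq:flat}, the bound \eqref{eq:gap} implies
\begin{equation}\label{eq:heat}
P^t(x,y)\le C\lambda^t+C/n\qquad(x,y\in V,\ t\ge0).
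\end{equation}
The second property says that the walk rarely closes a loop that stays open in the cover. Let
\[
\Lambda(x):=\bfP_x[\,\exists\, t\le 2T:\ X_t=x,\ \cX_t\ne O\,].
\]

\begin{lemma}\label{lem:loops}
With high probability, $\sum_x\Lambda(x)\le L^9$.
\end{lemma}

We call $\sigma$ \emph{regular} if it satisfies both \eqref{eq:gap} and the bound of Lemma~\ref{lem:loops}.

\subsection{Concentration of the entropy}

The next statement is deterministic in $\sigma$.

\begin{proposition}\label{prop:entropy}
To each regular $\sigma$ one can associate $h_\sigma\in[1/C,C]$ with the following property. For every $\e>0$ there is a constant $K$ such that, for $n$ large, all regular $\sigma$ and all $1\le t\le T$,
\[
\bfP_\pi\Big[L^{-3}e^{-h_\sigma t-K\sqrt t}\le P^t(X_0,X_t)\le e^{-h_\sigma t+K\sqrt t}+L^{10}/n\Big]\ge1-\e .
\]
\end{proposition}

\subsection{Arbitrary starting states}

The last ingredient turns a bound on the stationary average of a stable function into a bound from every state.

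\begin{proposition}\label{prop:all}
Fix $\e>0$. Let $f$ be a $T$-stable family such that $\pi(f)\le\e$ with high probability. Then, with high probability, $\max_xP^{2s}f(x)\le5\e$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta:=\Delta^{3s}/n$, and consider the mass of $P^t(y,\cdot)$ above the level $\theta$:
\[
\phi_t(y):=\sum_z\big(P^t(y,z)-\theta\big)_+=\max_{A\subset V}\big(P^t(y,A)-\theta|A|\big).
\]
By the second expression and \eqref{eq:coupling}, $\phi_t$ is $T$-stable for $t\le T$. By the first,
\[
\pi(\phi_t)=\bfE_\pi\big[(1-\theta/P^t(X_0,X_t))_+\big].
\]
Now $\log\theta=-L+O(\sqrt L)$ and $L^{10}/n=o(\theta)$. So Proposition~\ref{prop:entropy} gives, for each $\e>0$, a constant $K_\e$ such that for all regular $\sigma$ and $1\le t\le T$,
\begin{equation}\label{eq:typical}
\pi(\phi_t)\ge1-\e\ \text{ if }t\le\frac L{h_\sigma}-K_\e\sqrt L,\qquad
\pi(\phi_t)\le\e\ \text{ if }t\ge\frac L{h_\sigma}+K_\e\sqrt L .
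\end{equation}

\emph{Choice of $h$.} We use the bounded differences inequality \cite{Maurey}, that is, Azuma's inequality for the martingale that reveals $\sigma(1),\sigma(2),\dots$ in turn. It states that if a function $\Phi(\sigma)$ changes by at most $a$ when $\sigma$ is composed with a transposition, then $\bP[|\Phi-\bE\Phi|\ge z]\le2e^{-z^2/(2na^2)}$. A transposition changes $\pi$ by at most $C/n$ in total variation. By \eqref{eq:l1}, we can thus take $a=CT/n$ for $\Phi=\pi(\phi_t)$. Hence the event
\[
\mathcal E:=\big\{\sigma\text{ is regular and }|\pi(\phi_t)-\bE\,\pi(\phi_t)|\le1/8\text{ for all }t\le T\big\}
\]
holds with high probability. Fix any $\sigma_0\in\mathcal E$ and set $h:=h_{\sigma_0}$. There is no time $t\le T$ at which $\pi(\phi_t)$ is at least $3/4$ for one element of $\mathcal E$ and at most $1/4$ for another. So \eqref{eq:typical} yields
\begin{equation}\label{eq:hclose}
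|L/h_\sigma-L/h|\le2K_{1/4}\sqrt L+1\qquad(\sigma\in\mathcal E).
\end{equation}
Consequently, given $\e$, there are deterministic integers $t_\pm=L/h+O_\e(\sqrt L)$ such that $\pi(1-\phi_{t_-})\le\e$ and $\pi(\phi_{t_+})\le\e$ on $\mathcal E$. Apply Proposition~\ref{prop:all} to $1-\phi_{t_-}$ and to $\phi_{t_+}$. With high probability, for all $x$,
\begin{equation}\label{eq:allx}
P^{2s}\phi_{t_-}(x)\ge1-5\e,\qquad P^{2s}\phi_{t_+}(x)\le5\e .
\end{equation}

\emph{Lower bound.} The set $A_y:=\{z:P^{t_-}(y,z)>\theta\}$ has at most $1/\theta$ elements, and $P^{t_-}(y,A_y)\ge\phi_{t_-}(y)$. Let $A$ be the union of the $A_y$ over $y\in B(x,2s)$. Then $|A|\le\Delta^{2s}/\theta=n\Delta^{-s}$, so $\pi(A)=o(1)$. On the other hand $P^{2s+t_-}(x,A)\ge1-5\e$ by \eqref{eq:allx}. The distance to $\pi$ is non-increasing in time, so $\tmix(x,1-6\e)\ge t_-$.

\emph{Upper bound.} The measure $\mu(z):=\sum_yP^{2s}(x,y)\min\{P^{t_+}(y,z),\theta\}$ is bounded both by $P^{2s+t_+}(x,z)$ and by $\theta$. Its mass is at least $1-5\e$ by \eqref{eq:allx}. By reversibility and \eqref{eq:gap},
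\[
\sum_z|\mu P^u(z)-\mu(V)\pi(z)|\le\lambda^u\|\mu/\pi\|_\pi\le C\lambda^u\Delta^{3s},
\]
which is $o(1)$ if $u$ is a large enough constant multiple of $s$. Hence $\tmix(x,6\e)\le t_++Cs$.

Since $\e$ is arbitrary, both bounds of the theorem follow. Used with $\e$ and with $1-\e$, they give the convergence of the ratio. Irreducibility and aperiodicity follow from \eqref{eq:gap}.
\end{proof}

\section{Analysis on the quasi-tree: escape probabilities and Green distance}\label{sec:tree}

In this section $\sigma$ is fixed. It is arbitrary until Proposition~\ref{prop:variance}.

\subsection{Escape probabilities}

\begin{lemma}\label{lem:escape}
There is a constant $q_0>0$ such that, for every vertex $v$ of $\cG$ and every colour $i$, the walk from $v$ takes a first step of colour $i$ and never returns to $v$ with probability at least $q_0$.
\end{lemma}

\begin{proof}
This probability is the effective conductance from $v$ to infinity in the $i$-branch, divided by the total conductance at $v$. Thomson's principle \cite[Chapter~2]{LP} says that the effective resistance is at most the energy $\sum_e j(e)^2/c(e)$ of any unit flow $j$ from $v$ to infinity. It thus suffices to find such a flow, inside the branch, with bounded energy.

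Send a unit of flow from $v$ into its block of colour $i$, and continue as follows, using \ref{H3}. Flow that enters a block of colour $2$ at $w$ is sent along one edge to a neighbour $w'\ne w$. Flow that enters a block of colour $1$ at $w$ is sent along a three-vertex subtree containing $w$, half to each of its two other vertices. Each recipient passes what it receives into its other block. At most two edges are used in each block, and at most $2^{m+1}$ blocks receive the amount $2^{-m}$. The energy is at most $C\sum_m2^m4^{-m}\le C$.
\end{proof}

\subsection{The Green distance}

For vertices $a,b$ of $\cG$, let
\[
d(a,b):=-\log\bfP_a[\cX\text{ hits }b].
\]
We do not need $d$ to be symmetric. Following a geodesic shows that $0\le d(a,b)\le\log(1/\delta)\dist(a,b)$. By the strong Markov property,
\begin{equation}\label{eq:triangle}
d(a,b)\le d(a,w)+d(w,b),\quad\text{with equality if every path from $a$ to $b$ visits $w$.}
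\end{equation}
The distance travelled, $\Gamma_t:=d(\cX_0,\cX_t)$, is close to the information content of $\cX_t$.

\begin{lemma}\label{lem:green}
For all $t\ge0$ and $\xi>0$,
\[
\cP^t(O,\cX_t)\le e^{-\Gamma_t}/q_0\qquad\text{and}\qquad\bfP_O\big[\cP^t(O,\cX_t)<\xi e^{-\Gamma_t}\big]\le\xi(t+1)/q_0 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:escape}, the expected number of visits from $O$ to $z$ is at most $e^{-d(O,z)}/q_0$. This gives the first bound.

Call \emph{depth} of $z$ the number of blocks between $O$ and $z$ in the incidence tree. Every vertex has a branch in which all other vertices are deeper. So the expected number of visits to any given depth is at most $1/q_0$. Since $\cX_t$ has depth at most $t$, the probability in the statement is at most
\[
\xi\sum_{z:\ \mathrm{depth}(z)\le t}\bfP_O[\cX\text{ hits }z]\le\xi(t+1)/q_0 .\qedhere
\]
\end{proof}

The key point is that $d$ is additive along the walk, up to an error of bounded mean.

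\begin{lemma}\label{lem:additive}
For all vertices $a,y$ of $\cG$ and all $t\ge0$,
\[
0\le d(a,y)+\bfE_y\,d(y,\cX_t)-\bfE_y\,d(a,\cX_t)\le C .
\]
\end{lemma}

\begin{proof}
We may assume $a\ne y$. Let $S$ be the union of the blocks on the path from $y$ to $a$ in the incidence tree, and let $N$ be the total number of visits of the walk to $S$.

We first show that $\bfE_yN\le C$. Call a vertex of $S$ a \emph{joint} if both of its blocks are on the path. Any other vertex of $S$ has a branch that meets $S$ only at that vertex, so from there the walk leaves $S$ for good with probability at least $q_0$. A joint lies in a block of colour $1$, which is connected and has at least three vertices, at most two of them joints. So a joint is within two steps of a vertex of $S$ that is not a joint. Thus, from anywhere in $S$, the walk makes at most three visits to $S$ with probability at least $\delta^2q_0$. By the strong Markov property, $\bfE_yN\le3/(\delta^2q_0)$.

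The rest of $\cG$ consists of branches, each attached to $S$ at a single vertex. Let $w$ be the last vertex of $S$ visited up to time $t$. The walk always re-enters $S$ where it left, so $\dist(y,w)\le N$. Moreover, every path from $S$ to $\cX_t$ visits $w$. By \eqref{eq:triangle},
\[
0\le d(a,y)+d(y,\cX_t)-d(a,\cX_t)=d(a,y)+d(y,w)-d(a,w)\le d(w,y)+d(y,w)\le CN .
\]
Take expectations.
\end{proof}

\subsection{Concentration of the Green distance}

\begin{proposition}\label{prop:variance}
If $\sigma$ satisfies \eqref{eq:gap}, there is $h_\sigma\in[0,\log(1/\delta)]$ such that $\bfE_\pi[(\Gamma_t-h_\sigma t)^2]\le Ct$ for all $t\ge1$.
\end{proposition}

\begin{proof}
For $x\in V$ let $g_t(x):=\bfE_x\Gamma_t$. Fix $t$, and let $M_u$ be the conditional expectation of $\Gamma_t$ given the coloured path up to time $u\le t$. By Lemma~\ref{lem:additive} and property (iii) of the cover,
\begin{equation}\label{eq:doob}
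M_u=\Gamma_u+g_{t-u}(X_u)+O(1),
\end{equation}
where $O(1)$ denotes a term bounded by $C$.

Averaging \eqref{eq:doob} under $\bfP_\pi$ gives $\pi(g_t)=\pi(g_u)+\pi(g_{t-u})+O(1)$. By Fekete's lemma, applied to the subadditive sequences $C\pm\pi(g_t)$, there is $h_\sigma$ with $\pi(g_t)=h_\sigma t+O(1)$. Clearly $0\le h_\sigma\le\log(1/\delta)$.

Averaging \eqref{eq:doob} under $\bfP_x$, with $u=1$, gives $g_t=Pg_{t-1}+O(1)$. So by \eqref{eq:gap},
\[
\|g_t-\pi(g_t)\|_\pi\le\lambda\|g_{t-1}-\pi(g_{t-1})\|_\pi+C .
\]
As $g_0=0$, we conclude that $\|g_t-h_\sigma t\|_\pi\le C$ for all $t$.

Under $\bfP_\pi$ each $X_u$ has law $\pi$. So \eqref{eq:doob} now shows that $M_u-\Gamma_u-h_\sigma(t-u)$ is bounded in $L^2$. Since $|\Gamma_{u+1}-\Gamma_u|\le\log(1/\delta)$, the variable $M_0-h_\sigma t$ and all the increments $M_{u+1}-M_u$ are bounded in $L^2$. They are orthogonal, and their sum is $\Gamma_t-h_\sigma t$.
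\end{proof}

\begin{remark}\label{rk:entropy}
Lemma~\ref{lem:green} with $\xi=t^{-2}$ and Proposition~\ref{prop:variance} show that $-t^{-1}\log\cP^t(O,\cX_t)\to h_\sigma$ in probability as $t\to\infty$. So $h_\sigma$ is the asymptotic entropy of the walk on the cover.
\end{remark}

\section{Back to the finite graph: proofs of Lemma~\ref{lem:loops} and Proposition~\ref{prop:entropy}}\label{sec:finite}

\begin{proof}[Proof of Lemma~\ref{lem:loops}]
By Markov's inequality, it suffices to show that $\bE\Lambda(x)\le CT^4/n$ for each $x$. We generate $\sigma$ together with the first $2T$ steps of the lifted walk.

Give a vertex of $\cG$ labelled $y$ the two \emph{coordinates} $y$ and $\sigma(y)$. The $i$-th coordinate identifies each block of colour $i$ with a component of $G_i$. The walk always re-enters a block at the vertex where it left, so it can be run as follows. When a block of colour $i$ is first touched, draw its \emph{itinerary}: a fresh trajectory of $2T$ steps of the walk on $(G_i,c_i)$, started at the $i$-th coordinate of the current vertex. At each time, choose a colour with probability proportional to its total conductance at the current vertex, and perform the next unused step of the itinerary of the current block of that colour. We reveal $\sigma$ only at visited vertices. We stop, and declare failure, as soon as the itineraries of two distinct blocks of the same colour intersect in $G_i$.

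Suppose that, before failure, the walk reaches a new vertex $v$ through a block of colour $i$. The $i$-th coordinate of $v$ differs from those of the earlier vertices of that block. It also differs from those of all other visited vertices, since these lie on the itineraries of other blocks of colour $i$. So the label of $v$ is new. Its other coordinate is therefore uniform among the values not yet used, of which there are at least $n/2$. The next itinerary starts from this coordinate. By \eqref{eq:flat} for the two base networks, each of its points takes any given value with conditional probability at most $C/n$.

There are at most $2T+2$ itineraries, each with $2T+1$ points. Failure thus has probability at most $CT^4/n$. Without failure, distinct visited vertices of $\cG$ have distinct labels, so the event defining $\Lambda(x)$ does not occur.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
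Let $\sigma$ be regular, and take $h_\sigma$ from Proposition~\ref{prop:variance}. By Chebyshev's inequality and Lemma~\ref{lem:green} with $\xi=L^{-3}$, there is $K=K(\e)$ such that
\[
L^{-3}e^{-h_\sigma t-K\sqrt t}\le\cP^t(\cX_0,\cX_t)\le e^{-h_\sigma t+K\sqrt t}
\]
with $\bfP_\pi$-probability at least $1-\e/2$.

The difference $Y:=P^t(X_0,X_t)-\cP^t(\cX_0,\cX_t)$ is non-negative. Its mean $\bfE_xY$ is the probability that two independent walks of length $t$ from $x$ have the same endpoint while their lifts do not. In that case, the first path followed by the reversal of the second is a closed path of length $2t$ whose lift is not closed. Reversing a path changes its probability by a ratio of two values of $\pi$, so $\bfE_xY\le C\Lambda(x)$. Hence $\bfE_\pi Y\le CL^9/n$ and $\bfP_\pi[Y>L^{10}/n]\le C/L$. This proves the estimate.

It remains to bound $h_\sigma$ from below. The estimate with $\e=1/2$ and $t=\lceil L\rceil$, together with \eqref{eq:heat}, gives $L^{-3}e^{-h_\sigma t-K\sqrt t}\le C\lambda^t+C/n$. So $h_\sigma\ge\min\{1,\log(1/\lambda)\}-o(1)$.
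\end{proof}

\section{Switching to an arbitrary state: proof of Proposition~\ref{prop:all}}\label{sec:switch}

Let $\mathcal H$ be the set of regular $\sigma$ with $\pi(f)\le\e$, so that $\bP[\mathcal H]\to1$. Put $k:=\lceil L\rceil$ and
\[
\psi:=\max_{s\le u\le2s}P^uf .
\]
The family $\psi$ is $2T$-stable. Our goal is to show that the walk from any state enters $\{\psi\le4\e\}$ within $s$ steps.

\subsection{Unsafe vertices}

Call $y\in V$ \emph{trapping} if, for some colour $i$, the probability that the walk from $y$ starts with colour $i$ and avoids $y$ at times $1,\dots,r$ is less than $q_0/2$. Let $Z_\sigma$ be the set of \emph{unsafe} vertices: those that are trapping or within distance $r$ of $\{\psi_\sigma>3\e\}$.

\begin{lemma}\label{lem:unsafe}
If $\sigma\in\mathcal H$ and $\sigma'$ differs from $\sigma$ on a set $D$ of at most $2k$ vertices, then $|Z_{\sigma'}|\le n\lambda^s/2$.
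\end{lemma}

\begin{proof}
By \eqref{eq:gap} and Chebyshev's inequality, $\pi(\psi_\sigma>2\e)\le\sum_{u\ge s}\lambda^{2u}/\e^2$. With \eqref{eq:flat} and \eqref{eq:l1}, this gives $|\{\psi_{\sigma'}>3\e\}|\le C_\e(n\lambda^{2s}+Tk)$.

By Lemma~\ref{lem:escape}, a trapping vertex has $\Lambda(y)\ge q_0/2$. So $\sigma$ has at most $CL^9$ trapping vertices. A vertex at distance more than $r$ from $D$ is trapping for $\sigma'$ only if it is trapping for $\sigma$. Altogether, $|Z_{\sigma'}|\le C_\e\Delta^r(n\lambda^{2s}+L^9)=o(n\lambda^s)$.
\end{proof}

\subsection{The switching}

Let $\kappa:=\delta q_0/4$, and call $v$ \emph{stuck} if $P^r(v,\{\psi\le4\e\})<\kappa$.

\begin{lemma}\label{lem:stuck}
With high probability, no ball of radius $R$ contains more than $(R+1)k\Delta^r$ stuck vertices.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of $\sigma\in\mathcal H$ for which some ball $B(x,R)$ contains more. For each $\sigma\in\mathcal A$, fix such an $x$. One of the spheres in this ball contains more than $k\Delta^r$ stuck vertices. Among them, fix greedily $v_1,\dots,v_k$ at mutual distances greater than $r$.

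Now choose any distinct $w_1,\dots,w_k$ outside $B(x,2R)$, and set
\[
\rho:=(v_1\,w_1)\cdots(v_k\,w_k),\qquad\sigma':=\sigma\circ\rho,\qquad D:=\{v_1,w_1,\dots,v_k,w_k\}.
\]
This produces at least $(n/2)^k$ distinct permutations $\sigma'$. In passing from $G^*_\sigma$ to $G^*_{\sigma'}$, the edges of colour $1$ stay in place and those of colour $2$ are moved by $\rho$. We write $B'$ for balls in $G^*_{\sigma'}$.

Fix a geodesic of $G^*_\sigma$ from $x$ to $v_j$, and let $i_j$ be the colour \emph{not} used by its last edge. Set $(a_j,b_j):=(v_j,w_j)$ if $i_j=2$, and $(a_j,b_j):=(w_j,v_j)$ if $i_j=1$. After the switching, the last edge of the geodesic ends at $a_j$, and the edges of colour $i_j$ that were at $v_j$ are at $b_j$. We claim that
\begin{equation}\label{eq:claim}
a_j\in B'(x,R)\qquad\text{and}\qquad b_j\in Z_{\sigma'}\cup B'(x,2R).
\end{equation}
The first assertion holds because all the $v_l$ lie on one sphere, so that the geodesic meets $D$ only at its end.

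Suppose the second fails. Consider the paths $(b_j,y_1,\dots,y_r)$ of $G^*_{\sigma'}$ that start with colour $i_j$ and do not return to $b_j$. As $b_j\notin Z_{\sigma'}$, their total probability is at least $q_0/2$, and they all end in $\{\psi_{\sigma'}\le3\e\}$. They also avoid $a_j$, which is at distance more than $R$ from $b_j$.

In fact no $y_l$ belongs to $D$. Otherwise, take the first such $l$. Then $(v_j,y_1,\dots,y_{l-1})$, followed by either $y_l$ or $\rho(y_l)$, is a path of $G^*_\sigma$. The only vertex of $D$ within distance $r$ of $v_j$ in $G^*_\sigma$ is $v_j$ itself. So $y_l\in\{v_j,w_j\}=\{a_j,b_j\}$, which we have excluded.

Replacing $b_j$ by $v_j$ therefore turns these paths into paths of $G^*_\sigma$. Only the probability of the first step changes, and it remains at least $\delta$. Hence
\[
P^r_\sigma\big(v_j,\{\psi_{\sigma'}\le3\e\}\big)\ge\delta q_0/2=2\kappa .
\]
On the other hand, stability and \eqref{eq:heat} give
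\[
P^r_\sigma|\psi_\sigma-\psi_{\sigma'}|(v_j)\le\sum_{u=r}^{r+2T}P^u_\sigma(v_j,D)\le CTk\lambda^r=o(1).
\]
By Markov's inequality, $P_\sigma^r(v_j,\{\psi_\sigma\le4\e\})\ge2\kappa-o(1)$. So $v_j$ is not stuck, a contradiction. This proves \eqref{eq:claim}.

We now count the pairs $(\sigma,\sigma')$ obtained in this way. There are at least $|\mathcal A|(n/2)^k$ of them. Conversely, $\sigma$ is determined by $\sigma'$ and the pairs $(a_j,b_j)$. Given $\sigma'$, there are $n$ choices for $x$. By \eqref{eq:claim} and Lemma~\ref{lem:unsafe}, there are then at most $\Delta^R$ choices for each $a_j$, and at most $n\lambda^s/2+\Delta^{2R}\le n\lambda^s$ for each $b_j$. Therefore
\[
\bP[\mathcal A]=\frac{|\mathcal A|}{n!}\le n\,\big(2\Delta^R\lambda^s\big)^k .
\]
This tends to $0$, because $k\ge\log n$ and $\Delta^R\lambda^s\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:all}]
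Let $\sigma\in\mathcal H$ satisfy the conclusion of Lemma~\ref{lem:stuck}. By \eqref{eq:heat}, from any state $x$, the vertex $X_R$ is stuck with probability at most $CRk\Delta^r\lambda^R=o(1)$. So $P^{R+r}(x,\{\psi\le4\e\})\ge\kappa/2$ for all $x$. The hitting time $\tau$ of $\{\psi\le4\e\}$ thus satisfies
\[
\max_x\bfP_x[\tau>s]\le(1-\kappa/2)^{\lfloor s/(R+r)\rfloor}=o(1).
\]
On $\{\tau\le s\}$ we have $P^{2s-\tau}f(X_\tau)\le\psi(X_\tau)\le4\e$. By the strong Markov property, $P^{2s}f(x)\le4\e+o(1)$ uniformly in $x$.
\end{proof}

\section{The spectral gap: proof of Proposition~\ref{prop:gap}}\label{sec:gap}

\subsection{Reduction to a counting problem}

Consider the bipartite double of the network. Its vertex set is $V\times\{0,1\}$, with conductance $c^*(x,y)$ between $(x,0)$ and $(y,1)$. The eigenvalues of its walk are those of $P$ together with their negatives. So \eqref{eq:gap} holds if its second largest eigenvalue is at most $\lambda$.

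Cheeger's inequality \cite[Chapter~13]{LPW} bounds the second largest eigenvalue of a reversible chain by $1-\Phi_*^2/2$. Here $\Phi_*$ is the minimum, over non-empty sets $S$ of stationary mass at most $1/2$, of the probability of leaving $S$ in one step from the stationary law conditioned on $S$. By \ref{H1} and \ref{H2}, it is thus enough to find a constant $\eta\in(0,1/4)$ such that, with high probability, every $S\subset V\times\{0,1\}$ with $1\le|S|\le n$ has at least $\eta|S|$ boundary edges.

Encode $S$ by the map $\chi(x):=(\mathbf 1_S(x,0),\mathbf 1_S(x,1))\in\{0,1\}^2$. Say that an edge $xy$ is \emph{broken} unless $\chi(y)$ is $\chi(x)$ with its two entries exchanged. Each broken edge gives a boundary edge of $S$. Suppose that $S$ has fewer than $\eta|S|$ boundary edges, and let $m\le3n/4$ be the number of vertices at which $\chi$ differs from its most frequent value.

We claim that $|S|\le4\Delta m$. This is clear if $m\ge n/(4\Delta)$. Otherwise, at least $3n/4$ vertices carry the most frequent value, as do all their neighbours. This value is not $(1,1)$, since $|S|\le n$. It is not $(0,1)$ or $(1,0)$, since then at least $3n/8$ edges of colour $1$ would be broken. So it is $(0,0)$, and $|S|\le2m$.

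It therefore suffices to show that, with high probability, no map $\chi$ with $m\ge1$ has at most $b:=4\Delta\eta m$ broken edges in each colour.

\subsection{First moment}

Fix the numbers $n_a$ of vertices carrying each value $a\in\{0,1\}^2$. Put $p_a:=n_a/n$ and $W:=\prod_ap_a^{-n_a}$. The three less frequent values have $p_a\le m/n$, so $W\ge(n/m)^m$. By Stirling's formula, the number of maps with these frequencies is
\[
M=\frac{n!}{\prod_an_a!}\ge\frac W{Cm^2}.
\]
Let $N_i$ be the number of these maps that have at most $b$ broken edges in the deterministic graph $G_i$. With $\ell_1:=3$ and $\ell_2:=2$, we claim that
\begin{equation}\label{eq:count}
N_i\le W^{1/\ell_i}\,16^b\sum_{j\le b}\binom{\Delta n}{j}.
\end{equation}

Fix the set of broken edges and delete them from $G_i$. On a component $U$ of what remains, $\chi$ is determined by its value at any single vertex. Give each such restriction $\chi|_U$ the weight $\prod_{x\in U}p_{\chi(x)}^{1/\ell_i}$. If $U$ contains distinct vertices $x_1,\dots,x_{\ell_i}$, the inequality of arithmetic and geometric means bounds the total weight by
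\[
\sum_{\chi|_U}\frac1{\ell_i}\sum_{j=1}^{\ell_i}p_{\chi(x_j)}\le1 .
\]
Any smaller component has total weight at most $4$. By \ref{H3} it touches a deleted edge, so there are at most $2b$ such components. The product of the total weights over all components is thus at most $16^b$. Each map with the prescribed frequencies contributes $W^{-1/\ell_i}$ to this product. Summing over the set of broken edges proves \eqref{eq:count}.

Since $n/m\ge4/3$, we can choose the constant $\eta$ so small that
\[
16^b\sum_{j\le b}\binom{\Delta n}{j}\le\Big(\frac{16e\Delta n}b\Big)^b=\Big(\frac{4en}{\eta m}\Big)^{4\Delta\eta m}\le\Big(\frac nm\Big)^{m/48}.
\]
For a fixed $\chi$, the map $\chi\circ\sigma^{-1}$ is uniform among the $M$ maps with the same frequencies. Its broken edges in $G_2$ correspond to the broken edges of colour $2$ of $\chi$. So the expected number of maps with these frequencies, and with at most $b$ broken edges in each colour, is
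\[
\frac{N_1N_2}M\le Cm^2\,W^{\frac13+\frac12-1}\Big(\frac nm\Big)^{m/24}\le Cm^2\Big(\frac mn\Big)^{m/8}.
\]
There are at most $Cm^2$ choices of frequencies for each $m$. Finally,
\[
\sum_{1\le m\le3n/4}m^4\Big(\frac mn\Big)^{m/8}\longrightarrow0
\]
by dominated convergence. This proves Proposition~\ref{prop:gap}, and completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
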